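\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}
\def\G{\Gamma}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\sech{\mathop{\rm sech}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Effective central charges of random quantum spin chains with arbitrarily broad disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real-space renormalization group predicts that randomness multiplies
the logarithmic entanglement entropy of the XX and critical quantum Ising
chains by $\ln 2$. We determine what replaces this law when the
logarithms of the couplings have infinite variance. For disorder attracted
to a strictly stable law we obtain the effective central charge in closed
form, as a function of the index and the asymmetry. For every non-constant
distribution of independent, identically distributed, bounded positive
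couplings, we show that the effective central charge of the XX chain lies
between $\frac32e^{-\gamma}\ln2$ and $\frac32\ln2$. The upper value is
attained and exceeds the central charge of the clean chain, so no
$c$-theorem holds even in these two models. The results are proved for the
exact ground state, with no renormalization-group assumption.
\end{abstract}
\maketitle

Quenched disorder changes the universality class of many one-dimensional
quantum critical points, and ground-state entanglement offers a way to
label the classes that result. In a clean critical chain the entropy of $L$
consecutive spins grows as $(c/3)\log_2L$, where $c$ is the central
charge~\cite{holzhey,vidal}. Using the real-space renormalization group
(RG), Refael and Moore~\cite{RM} found the same form for the mean entropy
of random XX, Heisenberg and Ising chains, with an effective central charge
$\tilde c=c\ln2$. They also suggested that $\tilde c$ decreases along RG
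flows. Their calculation is made at Fisher's fixed point~\cite{fisher},
which describes couplings whose logarithms have finite variance.

The main result of this paper is that $\ln2$ belongs to a two-parameter
family of effective central charges, which can be computed exactly. We also
find the largest value that any distribution of independent, identically
distributed (i.i.d.) bounded couplings can produce. For the XX chain it is
$\frac32\ln2=1.0397\ldots$, above the clean value $c=1$.

We work with the infinite XX chain
\be
H=\sum_{n}J_n\left(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}\right),
\qquad J_n=e^{-\beta_n}\in(0,1],
\label{model}
\ee
and deduce the Ising case at the end. The couplings are independent, and
their law may depend on the parity of $n$. The ground state is the limit of
the ground states of open chains of even length, and $S_L$ is the von
Neumann entropy, in bits, of the spins $1,\ldots,L$. Let
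$W_n=\sum_{i=1}^n(\beta_{2i-1}-\beta_{2i})$. Throughout we assume
criticality in the form
\be
\liminf_n\PP(W_n>0)>0,\qquad \liminf_n\PP(W_n<0)>0 .
\label{crit}
\ee
This holds for all non-constant i.i.d.\ couplings. We prove two statements.

(I) {\it Suppose that, for some constants $\kappa_n>0$, $W_n/\kappa_n$
converges in law to a strictly stable variable $Y$ of index
$\alpha\in(0,2]$ with $\rho=\PP(Y>0)\in(0,1)$. Then
$\E\,|3S_L/\log_2L-\tilde c(\alpha,\rho)|\to0$, where}
\be
\tilde c(\alpha,\rho)=\frac{12\ln2}{\alpha}\,
\frac{B(\alpha,\alpha)}{B\big(\alpha\rho,\alpha(1-\rho)\big)^2}
\label{main}
\ee
{\it and $B$ is the beta function.}

(II) {\it For every non-constant i.i.d.\ law of the couplings there is a
constant $C$ such that, for all $L$,}
\be
\tfrac12e^{-\gamma}\ln L-C\;\le\;\E S_L\;\le\;\tfrac12\ln L+C ,
\label{bounds}
\ee
{\it where $\gamma$ is Euler's constant. If $\PP(\beta_1>t)$ is positive
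and slowly varying, then $\E S_L\sim\frac12\ln L$.}

Equation (\ref{main}) gives back the Refael--Moore value
$\tilde c(2,\frac12)=\ln2$. Symmetric Cauchy tails give
$\tilde c(1,\frac12)=12\ln2/\pi^2$. In terms of $\tilde c$, the two
coefficients in (\ref{bounds}) are $0.5837\ldots$ and $1.0397\ldots$.

The value $\ln2$ has been confirmed numerically~\cite{laflorencie,igloilin},
and the RG calculation has been extended to the entanglement
spectrum~\cite{FCM}. Broad disorder is known to give other fixed points.
Karevski {\it et al.}~\cite{karevski} found continuously varying critical
exponents for $1<\alpha<2$, and Krishna and Bhatt~\cite{krishna} studied
the density of states and localization for $0<\alpha<2$. Neither work
treats entanglement. Entanglement has been found to increase under disorder
or along an RG flow in parafermionic chains with more than $41$
states~\cite{santachiara}, in anyonic chains~\cite{golden}, and for
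correlated or aperiodic couplings~\cite{binosi,aperiodic}. Those results
rest on the RG or on numerics, and they leave the setting of
Ref.~\cite{RM}. Juh\'asz~\cite{juhasz} encountered the number
$\frac32e^{-\gamma}\ln2$ in an RG study of long-range hopping and
conjectured that it is a lower bound for random-singlet states. Statement
(II) proves this bound for i.i.d.\ nearest-neighbor XX chains. Related
rigorous results include an area law for localized
fermions~\cite{pasturslavin} and a logarithmic lower bound for the random
dimer model~\cite{MPS}.

The proof has two parts. We first show that the exact entropy equals a
count of singlets, up to an error of bounded mean. We then evaluate that
count. Below, $C$ and $c_0$ denote positive constants that may depend on
the coupling laws and may change from line to line.

We begin with the familiar representation of the couplings by a random
walk~\cite{eggarter,LMF}. Put $V_1=0$ and $V_{n+1}=V_n-(-1)^n\beta_n$. This
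walk has peaks at even sites and valleys at odd sites, and $V_{2n+1}=W_n$.
For a logarithmic energy scale $\G\ge0$ define
\be
M_n=\max_{j\le n}V_j,\quad m_n=-\min_{j\le n}V_j,\quad R_n=M_n+m_n,\quad
\tau(\G)=\min\{n:R_n>\G\},\quad \ell(\G)=\E\tau(\G).
\ee
Thus $\ell(\G)$ is the length associated with the energy $e^{-\G}$. Let
$\sigma(\G)=1$ if $\tau(\G)$ is even, so that the range first exceeds $\G$
on an upward step, and let $\sigma(\G)=0$ otherwise. Set
\be
x(\G)=\min_n\max(M_n,\G-m_n)=\int_0^\G\sigma(s)\,ds .
\label{xdef}
\ee
The second equality holds because the minimum is continuous in $\G$,
vanishes at $\G=0$, and equals $\G-m_\tau$ when $\sigma=1$ and $M_\tau$
when $\sigma=0$.

These quantities describe the half-line to the right of the bond $J_0$, and
we give them a subscript $+$ when needed. The couplings
$J_{-1},J_{-2},\ldots$ provide an independent copy, with subscript $-$.
Define
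\be
f(\G)=x_+(\G)+x_-(\G)-\G-\beta_0,\qquad
N(\G)=\tfrac12\,\big(\hbox{total variation of $\sgn f$ on $[0,\G]$}\big),
\ee
with $\sgn0=0$. In RG language, $f$ changes sign when a singlet forms
across the bond. Finally let $\G_k=\inf\{\G\ge0:\ell(\G)\ge2^k\}$ and
$K=\lfloor\log_2L\rfloor$. Adding one spin changes the entropy by at most
one, so we take $L$ even. The first part of the proof establishes, under
(\ref{crit}) alone, that
\be
\E\,\big|S_L-N(\G_K)-N'(\G_K)\big|\le C .
\label{count}
\ee
Here $N'$ is the same count at the bond $J_L$. It has the same law as $N$.

Several properties of the walk are needed. For even $n$, independence of
consecutive blocks gives $\PP(\tau>jn)\le\PP(\tau>n)^j$, and hence
$\ell\le n/\PP(\tau\le n)$. Together with Markov's inequality this yields,
for all $n$,
\be
\PP(\hbox{$V$ oscillates by more than $\G$ on $n$ given consecutive sites})
\le\frac{n+2}{\ell},\qquad \PP(\tau>n)\le2^{1-n/4\ell}.
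\label{tau}
\ee

Call an odd site a {\it record} if $V$ is lower there than at all earlier
odd sites. Call an even site a record if $V$ is higher there than at all
earlier even sites. The walk {\it escapes} from an odd site $j$ if it rises
above $V_j+\G$ before it falls below $V_j$. It escapes from an even site
$j$ if it falls below $V_j-\G$ before it rises above $V_j$. Denote the
probabilities of these two events by $\Pi_1(\G)$ and $\Pi_0(\G)$.

There is exactly one record $j$ with $R_j\le\G$ from which the walk
escapes. If $\sigma(\G)=1$, it is the first lowest valley before $\tau$,
and $x(\G)=\G+V_j$. If $\sigma(\G)=0$, it is the first highest peak, and
$x(\G)=V_j$. Given $j$, the history $\sigma(s)$, $s\le\G$, depends only on
the steps before $j$. The later steps are conditioned only on escape.
Moreover, $\sigma$ remains constant on $[\G,\G']$ exactly when the walk
also escapes from $j$ at level $\G'$. So, given its history and
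$\sigma(\G)=i$, the process $\sigma$ stays at $i$ up to $\G'$ with
probability $\Pi_i(\G')/\Pi_i(\G)$. Equivalently, it leaves the state $i$
with the deterministic hazard measure
\be
d\Lambda_i(s)=-\,d\Pi_i(s)/\Pi_i(s-),\qquad \Lambda_i(0)=0 .
\label{hazard}
\ee
A related renewal structure for Brownian landscapes appears in
Refs.~\cite{LMF,cheliotis}.

Let $P_1(n)=\PP(W_1,\ldots,W_n\ge0)$, and define $P_0(n)$ with the opposite
inequalities. For $\ell\ge30$ and every $n$,
\be
P_i(n)-\PP(\tau>2n)\le\Pi_i(\G)\le2P_i(\lfloor\ell/5\rfloor).
\label{escape}
\ee
The left inequality holds because a walk that stays on one side and
acquires a range above $\G$ has escaped. For the right one, note from
(\ref{tau}) that after escaping, the walk stays on the same side for
$\lfloor\ell/2\rfloor-3$ more steps with probability at least $\frac12$.
Sparre Andersen's identity~\cite{feller} reads
\be
\sum_{n\ge0}z^nP_1(n)=\exp\sum_{n\ge1}\frac{z^n}{n}\PP(W_n\ge0),
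\label{SA}
\ee
and likewise for $P_0$. Since $P_i$ is decreasing, (\ref{crit}) and
(\ref{SA}) give $P_i(n)\le Cn^{-c_0}$. The record values of either parity
form a renewal process, so an interval of length $t$ contains at most
$C(1+t)$ of them on average. Summing over the record from which the walk
escapes, we get
\be
\sup_a\PP\big(a\le x(\G)\le a+t\big)\le C(1+t)\,\ell(\G)^{-c_0}.
\label{spread}
\ee

We turn now to the quantum problem. The Jordan--Wigner transformation maps
(\ref{model}) to free fermions with hopping matrix proportional to $h$,
where $h_{n,n+1}=h_{n+1,n}=J_n$. A zero-energy solution on one sublattice
has modulus proportional to $\exp[(-1)^jV_j]$. By (\ref{crit}) the walk
oscillates, so almost surely $h$ has no kernel. The finite-chain
correlation matrices therefore converge to $(1-\sgn h)/2$.

Let $A=[1,L]$ and $T=1_{A^c}(\sgn h)1_A$. The entropy is the sum of the
binary entropies $H_2(\nu)$ of the eigenvalues $\nu$ of the correlation
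matrix on $A$~\cite{vidal}. Because $(\sgn h)^2=1$, the singular values of
$T$ are $s=2\sqrt{\nu(1-\nu)}$. We use the standard bounds
$s^2\le H_2(\nu)\le s$, as in Ref.~\cite{pasturslavin}. Splitting $A^c$
into its left and right parts gives
\be
\|T_l\|_2^2+\|T_r\|_2^2\le S_L\le\|T_l\|_1+\|T_r\|_1,
\qquad T_l=1_{\le0}(\sgn h)1_A,\quad T_r=1_{>L}(\sgn h)1_A ,
\label{sandwich}
\ee
in terms of Hilbert--Schmidt and trace norms. By reflection symmetry,
(\ref{count}) will follow if both $\|T_l\|_2^2$ and $\|T_l\|_1$ differ from
$N(\G_K)$ by a quantity of bounded mean absolute value.

To separate the energy scales, put $\eta=e^{-\G}$, now with $\G$ real. Let
$h_+$ be the restriction of $h$ to the sites $n\ge1$, and write
\be
v=(h_+-i\eta)^{-1}\delta_1=p+iq,\qquad
p=\frac{h_+}{h_+^2+\eta^2}\,\delta_1,\qquad
q=\frac{\eta}{h_+^2+\eta^2}\,\delta_1 .
\ee
The real vectors $p$ and $q$ live on different sublattices. Denote their
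normalizations by $\hat p$ and $\hat q$, and set $X=\ln\|v\|$ and
$\theta=\|q\|^2/\|v\|^2$. With $z(\lambda)=\eta^2/(\lambda^2+\eta^2)$, and
with brackets for the spectral average in $\delta_1$, we have
$\theta=\langle z^2\rangle/\langle z\rangle$ and $dz/d\G=-2z(1-z)$.
Differentiating and using $4z(1-z)\le1$, we find
\be
\frac{dX}{d\G}=\theta,\qquad\Big|\frac{d\theta}{d\G}\Big|\le1,\qquad
\Big\|\frac{d\hat q}{d\G}\Big\|^2\le\frac{1-\theta}{\theta},\qquad
\Big\|\frac{d\hat p}{d\G}\Big\|^2\le\frac{\theta}{1-\theta}.
\label{deriv}
\ee
Define the same objects on the sites $n\le0$, and let
$F=X_++X_--\G-\beta_0$. The resolvent identity for the bond $J_0$ gives
$1_{\le0}(h-i\eta)^{-1}1_{\ge1}=-J_0v_-v_+^{T}/(1+e^{2F})$. Its real part
yields
\be
D(\G):=\frac2\pi\,1_{\le0}\frac{\eta h}{h^2+\eta^2}1_{\ge1}
=\frac{\sech F}{\pi}\Big[\sqrt{\theta_-\theta_+}\;\hat q_-\hat q_+^{T}
-\sqrt{(1-\theta_-)(1-\theta_+)}\;\hat p_-\hat p_+^{T}\Big],
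\label{D}
\ee
and $T_l=\int_{-\infty}^\infty D\,1_A\,d\G$. We write
$u=\|D\|_1\le\pi^{-1}\sech F$. By the spectral theorem, the overlaps of two
$q$'s, or of two $p$'s, at different $\G$ are nonnegative. Consequently
\be
\tr D(\G)^TD(\G')\ge0\qquad\hbox{for all }\G,\G' .
\label{pos}
\ee
Since $\int\sech t\,dt=\pi$, Eq.~(\ref{D}) suggests that one unit of
entanglement arises whenever $F$ passes through zero with slope $\pm1$. To
prove this we compare $X$ with $x$ and $\theta$ with $\sigma$.

The comparison rests on a continued fraction, and is close to the classical
estimates for Krein strings~\cite{kasahara}. Let $y_1=\eta\|v\|^2$, and let
$y_j$ be the same quantity for the half-line starting at site $j$. Then
$y_j=1/(\eta+J_j^2y_{j+1})$ and $|v_j|=y_1J_1y_2\cdots J_{j-1}y_j$. With
$a_j=\eta\exp[2(-1)^jV_j]$ and $Z_j=\eta y_j/a_j$, the recursion becomes
$Z_j=1/(a_j+Z_{j+1})$, and $Z_1=e^{2X-\G}$. Let $e_n$ and $o_n$ be the sums
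of $a_j$ over even and odd $j\le n$. The map $t\mapsto1/(a+1/t)$ is
increasing and $1$-Lipschitz. Induction, two sites at a time, therefore
gives for $n\ge2$
\be
Z_1\le e_n+1/o_n,\qquad 1/Z_1\le o_n+1/e_n .
\ee
If $\sigma=1$, use the first bound at $n=\tau-1$ and the second at
$n=\tau$. (The first bound is also true for $n=1$.) If $\sigma=0$,
interchange these choices. Since $R_{\tau-1}\le\G<R_\tau$, in both cases
\be
|X(\G)-x(\G)|\le\tfrac12\ln\tau(\G)\qquad(\G\ge0).
\label{Xx}
\ee

The same recursion controls truncation of the chain. Put $w_0=1$ and
$w_j=Z_1\cdots Z_j$. Then $w_{j-1}=a_jw_j+w_{j+1}$ and
$\eta|v_j|^2=w_{j-1}w_j-w_jw_{j+1}$. So the fraction of $\|v\|^2$ beyond
site $n$ is $w_nw_{n+1}/(w_0w_1)$. The recursion expresses $(w_0,w_1)$ as a
matrix ${\sf M}$ applied to the pair $w_n,w_{n+1}$, with the even index
placed first. This matrix has nonnegative entries and determinant one, and
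${\sf M}_{12}{\sf M}_{21}\ge o_ne_n\ge e^{2(R_n-\G)}$ for $n\ge2$. Both
$Z_1$ and its value for the chain truncated at $n$ lie between
${\sf M}_{21}/{\sf M}_{11}$ and ${\sf M}_{22}/{\sf M}_{12}$. Marking
truncated quantities by a superscript, we obtain
\be
\|1_{>n}v\|\le e^{\G-R_n}\|v\|,\qquad
|X-X^{(n)}|\le\tfrac12e^{2(\G-R_n)},\qquad
|\theta-\theta^{(n)}|\le2e^{\G-R_n}.
\label{trunc}
\ee
The third bound follows from the second and (\ref{deriv}), by Taylor's
formula with a backward step of size $e^{\G-R_n}$.

For the truncated chain, $\|v\|^2$ is a rational function of $\eta^2$. Its
poles $-\lambda_j^2$ and zeros $-\zeta_j^2$ interlace,
$0\le\lambda_1<\zeta_1<\lambda_2<\cdots$. By Cramer's rule the $\lambda_j$
and $\zeta_j$ are eigenvalues of $h_{[1,n]}$ and $h_{[2,n]}$. Hence
$\theta^{(n)}=z(\lambda_1)-z(\zeta_1)+z(\lambda_2)-\cdots$ is an
alternating sum of decreasing terms. Suppose that $|\G+\ln\lambda|\ge d$
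for every positive eigenvalue $\lambda$ of these two matrices. Then each
term is within $e^{-2d}$ of $0$ or $1$. Applying the alternating series
bound to the two groups of terms gives
\be
{\rm dist}\big(\theta^{(n)},\{0,1\}\big)\le2e^{-2d}.
\label{alt}
\ee

Next we show that few eigenvalues are relevant at any one length scale.
Divide $[0,\infty)$ into the windows $I_k=[\G_k,\G_{k+1})$, $k\ge1$, and
discard the empty ones. On $I_k$ we have $2^k\le\ell<2^{k+1}$. Put
$\tau_k=\tau(\G_{k+1}-)$, so that $R_{\tau_k}\ge\G_{k+1}$. Cut an interval
of sites into pieces of at most $2^k$ sites, on each of which $V$
oscillates by at most $\G_k$. Let $b_k$ be the least possible number of
pieces. It is a monotone and subadditive function of the interval.

For $k\ge3$, cut an interval of $2^{k-2}$ sites greedily from the left. By
(\ref{tau}), each new piece is the last with conditional probability at
least $\frac12$. Subadditivity, the tail bound in (\ref{tau}) and
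H\"older's inequality then give, uniformly in $k$,
\be
\E\,b_k([1,n])\le C(1+n2^{-k}),\qquad
\E\,b_k([1,\tau_k])^j\le C_j\quad\hbox{for every }j.
\label{pieces}
\ee
For $k\le2$ one simply uses pieces of one site.

On a piece with an even number of sites, each nonzero entry of the inverse
hopping matrix is an alternating product of couplings, of modulus
$e^{\pm(V_i-V_j)}\le e^{\G_k}$. Such a piece has no eigenvalue in
$(-\epsilon_k,\epsilon_k)$, where $\epsilon_k=2^{-k}e^{-\G_k}$. By
interlacing, an odd piece has at most one. Joining two pieces is a
perturbation of rank two. So an interval has at most $3b_k$ eigenvalues in
$(-\epsilon_k,\epsilon_k)$. In particular the density-of-states measure
${\cal N}$ of the infinite chain obeys
\be
{\cal N}\big((-\epsilon_k,\epsilon_k)\big)\le C2^{-k}.
\label{dos}
\ee
Also, $\sigma$ switches at most $b_k([1,\tau_k])$ times inside $I_k$,
because the sites $\tau$ at successive switches differ in height by more
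than $\G_k$.

Let ${\cal S}_k$ consist of the endpoints of $I_k$ and of the following
points of $I_k$, taken from both half-lines: the switches of $\sigma$, and
the numbers $-\ln\lambda$, where $\lambda\in(0,\epsilon_k)$ is an
eigenvalue of $h_{[1,\tau_k]}$ or $h_{[2,\tau_k]}$. All moments of
$|{\cal S}_k|$ are bounded uniformly in $k$. Write $d$ for the distance
from $\G\in I_k$ to ${\cal S}_k$. An eigenvalue $\lambda\ge\epsilon_k$ has
$-\ln\lambda\le\G_k+k$, so (\ref{trunc}) and (\ref{alt}) give
\be
{\rm dist}\big(\theta_\pm,\{0,1\}\big)\le4e^{k-d}.
\label{near}
\ee
Consider the part of a gap of ${\cal S}_k$ on which $d\ge k+4$. If
$\theta_+$ and $\theta_-$ are near different values there, then
$u\le Ce^{(k-d)/2}$. If they are near the same value, then
$|F'|=|\theta_++\theta_--1|\ge\frac12$. In either case the integral of
$\sqrt u$ over this part is bounded. Also, $f$ is affine on each gap. Thus,
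for every realization,
\be
U_k:=\int_{I_k}\sqrt u\,d\G\le Ck|{\cal S}_k|,\qquad
N_k:=N(\G_{k+1})-N(\G_k)\le|{\cal S}_k| .
\label{crude}
\ee

For most realizations much more is true. Put $r=k^2$, and let ${\cal G}_k$
be the event that $\tau_k\le4^k$ on both sides, $|{\cal S}_k|\le k$, and
$|f|>3r$ at every point of ${\cal S}_k$. For $k$ below a large absolute
constant we take ${\cal G}_k$ empty. The points of ${\cal S}_k$ that come
from one half-line are independent of the other half-line. By
(\ref{spread}), the last condition therefore fails with probability at most
$Ck^22^{-c_0k}$. The other two are controlled by (\ref{tau}) and
(\ref{pieces}). Hence $\PP({\cal G}_k^c)\le C_jk^{-j}$ for every $j$.

On ${\cal G}_k$ we have
\be
|F-f|\le2k\ \hbox{ on }I_k,\qquad
|\theta_\pm-\sigma_\pm|\le e^{-d/2}\ \hbox{ wherever }d>r .
\label{good}
\ee
The first bound is (\ref{Xx}). For the second, (\ref{near}) shows that
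$\theta$ stays within $\frac14$ of a fixed value $0$ or $1$ on
$[\G-r/2,\G+r/2]$, where $\sigma$ is constant. If that value were not
$\sigma$, then $X-x$ would change by at least $3r/4$, contrary to
(\ref{Xx}). Now (\ref{near}) gives the claim.

The gaps of ${\cal S}_k$ are then of three kinds.

(a) If $f$ is constant on the gap, then $\sigma_+\ne\sigma_-$. Here
$u\le e^{2k-3r}$, with an extra factor $2e^{-d/4}$ where $d>r$. So
$\int\sqrt u\le Ce^{-r}$.

(b) If $f$ has slope $\pm1$ and no zero, then $|f|\ge3r+d$. Again
$\int\sqrt u\le Ce^{-r}$.

(c) Suppose that $f$ has a zero $\G_*$. It lies farther than $3r$ from both
ends of the gap. The region $|\G-\G_*|>r$ contributes $O(e^{-r/3})$ to
$\int\sqrt u$. On $|\G-\G_*|\le r$, both $\theta_\pm$ are within $e^{-r}$
of the common value of $\sigma_\pm$. So $F'=\pm1+O(e^{-r})$, and the two
square roots in (\ref{D}) are $1-O(e^{-r})$ and $O(e^{-r})$. By
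(\ref{deriv}), the unit vectors in the larger term move by only
$O(re^{-r/2})$. Changing variables from $\G$ to $F$, we find that the
integral of $D$ over the gap is a rank-one operator of norm one, up to
$O(e^{-r/3})$ in trace norm. Likewise $\int u=1+O(e^{-r/3})$ and
$\int\sqrt u\le C$.

There are exactly $N_k$ gaps of kind (c). Using (\ref{crude}) off
${\cal G}_k$, we first obtain $\E U_k^2\le C$. Next put
$T_*=\int_0^{\G_K}D\,d\G$. This is a block of a function of $h$ bounded by
one, so it is a contraction. The triangle inequality bounds its trace norm
from above. Positivity (\ref{pos}) lets us drop all cross terms in its
Hilbert--Schmidt norm. The result is
\be
N(\G_K)-{\cal E}\le\|T_*\|_2^2\le\|T_*\|_1\le N(\G_K)+{\cal E},\qquad
{\cal E}=C\sum_kk\left(e^{-k^2/3}+|{\cal S}_k|1_{{\cal G}_k^c}\right),
\label{onecut}
\ee
and $\E{\cal E}<\infty$.

It remains to account for the finite length of the block. Write
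\be
T_l-T_*=\int_{-\infty}^0D\,1_A\,d\G-\int_0^{\G_K}D\,1_{>L}\,d\G
+\int_{\G_K}^\infty D\,1_A\,d\G .
\ee
The first integral has trace norm at most one, since $u\le e^{\G}$.

In the second, (\ref{trunc}) gives $\|D1_{>L}\|_1\le e^{\G-R_L}$, so the
range $\G<R_L$ contributes at most one. The window $I_k$ meets the range
$\G\ge R_L$ only if $\tau_k>L$, which has probability at most $2^{k+1}/L$.
By the Cauchy--Schwarz inequality, the remaining contribution has mean at
most $C\sum_{k<K}(2^k/L)^{1/2}\le C$.

In the third, $D$ has rank at most two, so $\|D1_A\|_1^2\le\omega(\G)$ with
$\omega(\G)=\tr[1_A\eta^2/(h^2+\eta^2)]$. This function decreases in $\G$.
At $\G=\G_k+2k$ we have $\eta\le2^{-k}\epsilon_k$, and (\ref{dos}) gives
$\E\,\omega\le CL2^{-k}$. The part of $I_k$ above this point contributes at
most $\omega(\G_k+2k)^{1/4}U_k$, whose mean is at most $C(L2^{-k})^{1/4}$.
The part below it contributes at most $2ke^{4k-3r}$ on ${\cal G}_k$, and at
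most $2k$ otherwise. These bounds have a bounded sum in mean over $k\ge K$.

We conclude that $\E\|T_l-T_*\|_1\le C$. For contractions, the squared
Hilbert--Schmidt norm is $2$-Lipschitz in trace norm. Together with
(\ref{sandwich}) and (\ref{onecut}), this proves (\ref{count}).

We can now count the singlets. Between two switches of $\sigma_+$ the
function $f$ is monotone: it is nondecreasing if $\sigma_+=1$ and
nonincreasing if $\sigma_+=0$. The variation of $\sgn f$ on such an
interval is thus $2\sigma_+-1$ times its increment. Summation by parts
shows that $N(\G)$ differs by at most one from the sum of
$(2\sigma_+(s-)-1)\sgn f(s)$ over the switches $s\in(0,\G)$ of $\sigma_+$.
By (\ref{xdef}), $f(s)$ depends on $\sigma_+$ only through its history
before $s$. We may therefore compensate the sum with (\ref{hazard}):
\be
N(\G)=\sum_{i=0,1}\int_{(0,\G)}\phi_i\,d\Lambda_i+{\cal M}(\G)+O(1),\qquad
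\phi_i(s)=(2i-1)\,1_{\{\sigma_+(s-)=i\}}\sgn f(s).
\label{formula}
\ee
The martingale term ${\cal M}$ has mean zero and variance at most
$\Lambda_0(\G)+\Lambda_1(\G)$. In this formula the history of the bond
enters the mean count only through the joint law of $x$ and $\sigma$ at a
single scale.

Consider first the stable case (I). The walk
$W_{\lfloor nt\rfloor}/\kappa_n$ converges in the Skorokhod $J_1$ topology
to a stable process~\cite{skorokhod}, and $\kappa_n$ is regularly varying
with index $1/\alpha$. A peak of $V$ exceeds the higher of its two
neighbors by $\min(\beta_{2i-1},\beta_{2i})$. Each of these two independent
variables exceeds $\varepsilon\kappa_n$ with probability $O(1/n)$, so the
largest excess for $i\le n$ is $o(\kappa_n)$ in probability. Thus
$V_{1+\lfloor2nt\rfloor}/\kappa_n$ has the same limit.

For the limit process, consider the first times at which it has risen, or
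fallen, by more than $s$. They are monotone in $s$, so by self-similarity
they are almost surely continuous at $s=1$. They are then almost surely
continuous functionals of the path~\cite{JS}, whether defined with strict
or weak inequalities. They are also distinct, since a simultaneous rise and
fall by $1$ would require an earlier range of at least $2$. The variable
$\sigma$ records which comes first, and $x$ is a continuous functional by
(\ref{xdef}). It follows that, as $\G\to\infty$,
\be
\big(x(\G)/\G,\ \sigma(\G-),\ \sigma(\G)\big)\Rightarrow
(\xi,\sigma_\infty,\sigma_\infty).
\label{limit}
\ee
Also, $\tau(\G)/n$ has a finite positive limit in law when
$\kappa_n\sim\G$. By (\ref{tau}) this gives $\ln\ell(\G)\sim\alpha\ln\G$.

The law of $\xi$ follows from Rogozin's exit
formula~\cite{rogozin,profeta}. It states that the stable process started
at $z\in(0,1)$ leaves $(0,1)$ at the upper end with probability
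\be
\frac{1}{B(\alpha\rho,\alpha(1-\rho))}
\int_0^zt^{\alpha(1-\rho)-1}(1-t)^{\alpha\rho-1}\,dt .
\ee
By (\ref{xdef}), up to a null set $\xi<t$ exactly when the process started
at $0$ leaves $(t-1,t)$ at the lower end. So $\xi$ has the density
\be
\psi(t)=\frac{t^{\alpha\rho-1}(1-t)^{\alpha(1-\rho)-1}}
{B(\alpha\rho,\alpha(1-\rho))},\qquad
\frac{d}{dt}\big[t(1-t)\psi(t)\big]=\alpha(\rho-t)\psi(t).
\label{beta}
\ee
Next take expectations in $x(\G)^{j+1}=(j+1)\int_0^\G x^j\sigma\,ds$,
divide by $\G^{j+1}$, and use (\ref{limit}). This gives
$\E\xi^{j+1}=\E[\xi^j\sigma_\infty]$ for all $j\ge0$. Hence
\be
\PP(\sigma_\infty=1\mid\xi)=\xi .
\label{cond}
\ee

The hazards are found from (\ref{escape}). Since $\PP(W_n\ge0)\to\rho$,
Eq.~(\ref{SA}) and the Tauberian theorem~\cite{feller} give
$P_1(n)=n^{\rho-1+o(1)}$ and $P_0(n)=n^{-\rho+o(1)}$. Taking $n$ of order
$\ell\ln^2\ell$ in (\ref{escape}) shows that $\Pi_1=\ell^{\rho-1+o(1)}$ and
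$\Pi_0=\ell^{-\rho+o(1)}$. By (\ref{limit}), the probability of a switch at
a given $\G$ tends to zero, while both states keep positive probability. So
the atoms of $\Lambda_i$ tend to zero, and $\Lambda_i\sim-\ln\Pi_i$. That
is,
\be
\Lambda_1\sim(1-\rho)\ln\ell,\qquad\Lambda_0\sim\rho\ln\ell .
\label{rates}
\ee
Since $\ell(\G_K-)\le2^K\le\ell(\G_K)$ and $\ln\ell\sim\alpha\ln\G$, we
also have $\ln\ell(\G_K)\sim\ln L$.

Let $\xi'$ be an independent copy of $\xi$. Substituting
(\ref{limit})--(\ref{rates}) in (\ref{formula}) yields
\be
\frac{\E N(\G_K)}{\ln L}\to\E\big[(\xi-\rho)\sgn(\xi+\xi'-1)\big]
=\frac2\alpha\int_0^1t(1-t)\psi(t)\psi(1-t)\,dt
=\frac{2B(\alpha,\alpha)}{\alpha B(\alpha\rho,\alpha(1-\rho))^2}.
\label{rate}
\ee
The middle step is the integration over $\xi$ by means of (\ref{beta}).

The count also concentrates about its mean. The variables $\phi_i(s)$
depend only on $\beta_0$ and the first $\tau(s)$ steps on each side. If
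$s\to\infty$ and $s'/s\to\infty$, these steps do not affect the scaling
limit at $s'$. So the covariance of $\phi_i(s)$ and $\phi_j(s')$ tends to
zero. Pairs $(s,s')$ of bounded ratio carry a vanishing fraction of
$d\Lambda_i\,d\Lambda_j$, since $\Lambda_i(\G)/\ln\G$ has a positive limit.
The variance of $N(\G_K)$ is therefore $o(\ln^2L)$. With (\ref{count}), and
a factor two for the two ends of the block, (\ref{rate}) proves (I).

Now let the couplings be i.i.d.\ with an arbitrary non-constant law. To
prove (\ref{bounds}) we may assume that the law has no atoms. Indeed, for
atomless i.i.d.\ laws (\ref{SA}) gives $P_i(n)=4^{-n}\binom{2n}{n}$. The
constant in (\ref{count}) then depends on the law only through the renewal
bound used in (\ref{spread}), and hence only through a number $\delta>0$
with $\PP(W_1>\delta)\ge\delta$. Add independent uniform variables on
$[0,\varepsilon]$ to the $\beta_n$. One $\delta$ works for all small
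$\varepsilon$. As $\varepsilon\to0$, $h$ converges in norm to an operator
without kernel, so $\E S_L$ converges for each $L$.

In the atomless case $\Pi_0=\Pi_1=e^{-\Lambda}$ is continuous and equals
one at $\G=0$. By time reversal, the mean number of records among $n$ sites
is at most $C\sqrt n$. Summing over the record from which the walk escapes
gives $\frac12\le\PP(\tau\le2\ell)\le C\sqrt\ell\,e^{-\Lambda}$. The upper
bound in (\ref{escape}) gives the reverse estimate. Therefore
\be
\Lambda(\G_K)=\tfrac12\ln L+O(1).
\label{half}
\ee

For the upper bound in (\ref{bounds}), note that $f$ is symmetric under
exchange of the two half-lines. Hence
\be
\E(\phi_0+\phi_1)=\E\big[(\sigma_++\sigma_--1)\sgn f\big]
\le\PP(\sigma_+=\sigma_-)=\tfrac12\big(1+e^{-4\Lambda}\big),
\label{agree}
\ee
where we used $\E(2\sigma-1)=e^{-2\Lambda}$, a consequence of
(\ref{hazard}). By (\ref{formula}), $\E N\le\frac12\Lambda+C$. Equations
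(\ref{count}) and (\ref{half}) now give $\E S_L\le\frac12\ln L+C$.

For the lower bound we resolve the singlets by their length. Call a stretch
of $n$ bonds, $n$ odd, a {\it bridge} if the walk has its minimum at one
end and its maximum at the other. Let $\mu(n,ds)$ be the probability that a
given stretch is a bridge with height in $ds$. The two marginals of $\mu$
are
\be
\sum_n\mu(n,ds)=d\Lambda(s),\qquad\int_0^\infty\mu(n,ds)=\frac1n .
\label{marg}
\ee
For the first, observe that $\Pi_1(s)$ is the probability that the highest
point of $V$ before it turns negative exceeds $s$. Splitting the path at
that point gives $-d\Pi_1(s)=\Pi_0(s)\sum_n\mu(n,ds)$. For the second,
extend $\beta_1,\ldots,\beta_n$ periodically. Since $n$ is odd,
$V_j+V_{j+n}$ is constant and $V$ has period $2n$. The $n$ cyclic shifts of
the couplings start at the $n$ valleys of one period. A shift is a bridge
exactly when it starts at the lowest valley, which is almost surely unique.
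(Compare the value $1/2n$ proposed for ordinary symmetric walks in
Ref.~\cite{mori}.)

Suppose that a bridge of height $s$ contains the bond $J_0$, and that the
walks escape outward at level $s$ from both of its ends. Those ends are
then the records that determine $x_\pm(s)$. Substitution gives $f(s)=0$,
with $\sigma_+=\sigma_-$ constant near $s$. So $f$ changes sign at $s$.
Different bridges almost surely have different heights, and $n$ stretches
of $n$ bonds contain $J_0$. Therefore
\be
\E N(\G)\ge\sum_n\int_0^\G n\,e^{-2\Lambda(s)}\,\mu(n,ds).
\label{bridges}
\ee
On $s\le\G$ the measure $\mu$ has mass $\Lambda=\Lambda(\G)$, and
$\int2\Lambda(s)\,d\mu=\Lambda^2$. Given (\ref{marg}), the integral
$\int\ln n\,d\mu$ is smallest when the mass fills the smallest values of
$n$. The sum of $1/n$ over odd $n\le n_0$ is
$\frac12\ln(2e^\gamma n_0)+O(1/n_0)$. Hence
\be
\int\ln n\,d\mu\ge\int_0^\Lambda\big[2t-\ln(2e^\gamma)-Ce^{-2t}\big]dt
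\ge\Lambda^2-\Lambda\ln(2e^\gamma)-C .
\ee
Apply $e^y\ge e^{y_0}(1+y-y_0)$ in (\ref{bridges}), with
$y=\ln n-2\Lambda(s)$ and $y_0=-\ln(2e^\gamma)$. This gives
$\E N\ge\frac12e^{-\gamma}\Lambda-C$, and (\ref{bounds}) follows.

To complete (II), let $\PP(\beta_1>t)$ be slowly varying, with atoms
allowed. The sum of the $\beta_n$ before the first one that exceeds $\G$
has mean $\E[\beta_1;\beta_1\le\G]/\PP(\beta_1>\G)$. This is $o(\G)$ by
Karamata's theorem~\cite{feller}. With probability tending to one, that
single step therefore determines both $\tau(\G)$ and $\tau(\G-)$. Thus
$\ell(\G)$ and $\ell(\G-)$ are both of order $1/\PP(\beta_1>\G)$, and
(\ref{limit}) holds with $\xi=\sigma_\infty$ a fair coin. Equation
(\ref{rates}) follows as before, with $\rho=\frac12$. When
$\sigma_+=\sigma_-$, the sign of $f$ now equals $2\sigma_+-1$ with
probability tending to one. The exchange identity in (\ref{agree}) gives
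$\E(\phi_0+\phi_1)\to\frac12$, and so $\E S_L\sim\frac12\ln L$.

The quantum Ising chain requires no new estimate. Write it as
\be
H=-\sum_iJ_{2i}\,\hat\sigma^z_i\hat\sigma^z_{i+1}
-\sum_iJ_{2i-1}\,\hat\sigma^x_i ,
\ee
and take the limit of the ground states of open chains. In Majorana
variables its single-particle matrix is, up to a constant factor, conjugate
to $h$ by a diagonal unitary. A block of $L$ spins consists of $2L$
Majorana modes, and its entropy is exactly $\frac12S_{2L}$~\cite{IJ}.
Statements (I) and (II) therefore hold with all coefficients halved. The
i.i.d.\ case is the self-dual chain. Different laws for bonds and fields
give access to $\rho\ne\frac12$. For example, let $\alpha<1$, and let the
tails of $\beta_{2i-1}$ and $\beta_{2i}$ be asymptotic to positive
multiples of $t^{-\alpha}$. Then no tuning is needed for (I) to apply, and
the ratio of the two amplitudes moves $\rho$ through all of $(0,1)$.

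The same results hold for the R\'enyi entropies of any finite index at
least $\frac12$. For these, the contribution of a singular value $s$ of $T$
differs from $s$ by at most $C(s-s^2)$. We have shown that
$\sum(s-s^2)$ has bounded mean.

The consequence for a $c$-theorem is easiest to see from a product form of
(\ref{main}). The duplication formula and Euler's product for the gamma
function give
\be
\tilde c(\alpha,\tfrac12)=\frac32\ln2\;\prod_{j=1}^\infty
\left[1-\frac{\alpha^2}{(j+\alpha)^2}\right]^{(-1)^{j+1}}.
\ee
The brackets increase with $j$, so the product lies between its first
factor and one. Thus $\tilde c\to\frac32\ln2$ as $\alpha\to0$, and i.i.d.\
XX chains realize every value in $[\ln2,\frac32\ln2]$. For
$\alpha\le\frac15$,
\be
\tilde c(\alpha,\tfrac12)\ge\tfrac{35}{24}\ln2>1.01 .
\ee
An explicit example is $\PP(J_n<e^{-t})=\varepsilon(1+t)^{-1/5}$ for
$t\ge0$, with any $\varepsilon\in(0,1]$. It is obtained from the clean
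chain by independently weakening a fraction $\varepsilon$ of the bonds.
However small that fraction is, long blocks become more entangled than in
the clean chain. The same holds for the self-dual Ising chain. What
survives of the proposed monotonicity is the sharp bound (II): bounded
i.i.d.\ disorder can raise the coefficient by the factor $\frac32\ln2$ and
no more.

Two questions remain open. We do not know whether the lower coefficient in
(\ref{bounds}) can be raised to $\frac13$, which would make $\ln2$ the
smallest effective central charge of an i.i.d.\ XX chain. Also, our proof
of (\ref{count}) uses free fermions and does not cover the Heisenberg
chain. Its RG recursion is asymptotically that of the XX chain, so we
expect (\ref{main}) to hold there as well, but we have not proved this.

\end{document}
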